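\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{citethm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{convention}[equation]{Convention}

\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\CFa}{\widehat{\mathit{CF}}}
\newcommand{\CFDa}{\widehat{\mathit{CFD}}}
\newcommand{\CFDDa}{\widehat{\mathit{CFDD}}}
\newcommand{\DDmod}{\widehat{\mathcal{DD}}}
\newcommand{\Dmod}{\widehat{\mathcal D}}
\newcommand{\DD}{\textit{DD}}
\newcommand{\Alg}{\mathcal A}
\newcommand{\Diag}{\mathcal N}
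\newcommand{\PMC}{\mathcal Z}
\newcommand{\HD}{\mathcal H}
\newcommand{\Id}{\mathbb I}
\newcommand{\Field}{\mathbb F_2}
\newcommand{\tX}{\mathsf X}
\newcommand{\tY}{\mathsf Y}
\newcommand{\LL}{\mathsf{LL}}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\RL}{\mathsf{RL}}
\newcommand{\RR}{\mathsf{RR}}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}
\title{Computing arc-slide bimodules by counting strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz, Ozsv\'ath and Thurston compute $\HFa$ of a closed three-manifold by factoring the gluing map of a Heegaard splitting into arc-slides. Most of their proof goes into finding the bordered Floer bimodule of an arc-slide. We give a short derivation of this bimodule, which treats under-slides and over-slides together and ends in a single formula. Their description of $\HFa$ follows.
\end{abstract}

\maketitle
\tableofcontents

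\section{Introduction}

The Heegaard Floer group $\HFa(Y)$ of a closed three-manifold is defined by counting holomorphic disks~\cite{OSz04}. Sarkar and Wang gave the first algorithm for computing it~\cite{SW10}. A second algorithm, due to Lipshitz, Ozsv\'ath and Thurston~\cite{LOT14}, comes from bordered Floer homology~\cite{LOT18,LOT15}. One cuts $Y$ into two standard handlebodies and a sequence of mapping cylinders of arc-slides, and a pairing theorem recovers $\CFa(Y)$ from the invariants of the pieces. The difficulty is to find the invariant of an arc-slide.

In this paper we give a shorter proof of the four theorems in the introduction of~\cite{LOT14}, of which the last is the main one. We keep their numbering. The proof uses the foundations of bordered Floer homology and the pairing theorem of~\cite{LOT11}, but none of the results proved in~\cite{LOT14}. Coefficients are in $\Field$ throughout.

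We first describe the modules involved. The two proofs are compared in Section~\ref{sec:remarks}.

\subsection{The algebra of a pointed matched circle}

A \emph{pointed matched circle} $\PMC$ is an oriented circle with a basepoint and $4k$ further points, matched in pairs so that surgery on the pairs gives a connected one-manifold. In particular, adjacent points are never matched. Cutting at the basepoint orders the points linearly. The matching determines a surface $F(\PMC)$ of genus $k$.

A \emph{basic generator} of the differential algebra $\Alg(\PMC)$ consists of some moving strands $pq$, each going from a point $p$ to a point $q>p$, and some horizontal pairs. No pair may be used twice at the start or twice at the end. The product $xy$ is $x$ followed by $y$. It is zero if the two do not fit together, or if two strands cross twice. (A moving strand which ends at one point of a pair cannot be continued from the other point.) The differential $d$ is the sum of the resolutions of one crossing which lower the number of crossings by exactly one. For example, if $pq$ is the only moving strand, then $d$ breaks it into $pr,rq$ at each point $r$ of a horizontal pair with $p<r<q$. From now on, \emph{strand} means moving strand.

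We work in $\Alg(\PMC)\otimes\Alg(-\PMC')$, where $\PMC'$ is either $\PMC$ or the result of an arc-slide. We call the two factors the \emph{left} and \emph{right} sides. Left strands ascend and right strands descend. Let $W$ be the ordered set of points common to $\PMC$ and $\PMC'$. In each case we will single out certain primitive idempotents, called \emph{states}. A point is \emph{on the left} in a state if its pair is occupied on the left side, and similarly for the right. A symbol such as
\[
(pr,rq\mid qp)
\]
denotes the sum of all basic generators which go from a state to a state and have exactly the listed left and right strands. It is zero if there are none. Each state is the initial idempotent of at most one term of the sum.

A type \DD\ structure with one generator for each state is the same thing as a sum $\delta$ of basic generators between states such that
\begin{equation}\label{eq:MC}
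d\delta+\delta^2=0.
\end{equation}
Since $\Alg(-\PMC')=\Alg(\PMC')^{\mathrm{op}}$, it determines a differential $\Alg(\PMC)$-$\Alg(\PMC')$-bimodule.

\subsection{The bimodule of the identity}

When $\PMC'=\PMC$, a state puts each pair on exactly one side. Set
\[
K(p,q)=(pq\mid qp),
\]
and let $\DDmod(\Id_\PMC)$ be given by $\delta=\sum_{p<q}K(p,q)$.

\begin{introthm}\label{thm:Id}
This element satisfies~\eqref{eq:MC}, and $\DDmod(\Id_\PMC)$ is homotopy equivalent to the bordered invariant $\CFDDa(\Id_\PMC)$. For the standard Heegaard diagram there is exactly one grading-preserving equivalence, and it is an isomorphism.
\end{introthm}

\subsection{The bimodule of an arc-slide}

Let $B=\{a,b\}$ and $C=\{c,c'\}$ be pairs of $\PMC$ with $b$ adjacent to $c$. The \emph{arc-slide} $m\colon\PMC\to\PMC'$ of $b$ over $C$ replaces $b$ by a point $b'$ adjacent to $c'$. We also write $B$ for the pair $\{a,b'\}$ of $\PMC'$. Thus $W$ contains every point except $b$ and $b'$. Sliding the handle $B$ over the handle $C$ gives a diffeomorphism of surfaces, and $\CFDDa(m)$ denotes the invariant of its mapping cylinder.

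\begin{convention}\label{conv}
We assume that $b$ is just below $c$, so that $b'$ is just above $c'$. Every other arc-slide is the mirror image of such a slide. Reflecting a Heegaard diagram replaces the algebras by their opposites and reverses all arrows. So the bimodule of the mirror image is obtained by reversing the order of the points and reading every strand backwards.
\end{convention}

The slide is an \emph{under-slide} if $c'<c$ and an \emph{over-slide} if $c<c'$. We allow both.

A state puts each pair other than $B$ and $C$ on exactly one side. A state of \emph{type~$\tX$} does the same with $B$ and $C$. We divide these states into types $\LL$, $\LR$, $\RL$ and $\RR$, where the first letter is the side of $B$ and the second is the side of $C$. A state of \emph{type~$\tY$} has $C$ on both sides and $B$ on neither.

\begin{definition}\label{def:DD}
For $p,q\in W$, consider the elements $K(p,q)=(pq\mid qp)$ with $\{p,q\}\neq C$, and
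\begin{align*}
\sigma&=(bc\mid\ ) & \sigma'&=(\ \mid b'c')\\
E(q)&=(bq\mid qc) & E'(p)&=(pc'\mid b'p)\\
G(q)&=(bc,c'q\mid qb') & G'(p)&=(pb\mid b'c',cp)\\
S(p)&=(pb\mid cp) & S'(q)&=(c'q\mid qb')\\
T(p,q)&=(pb,cq\mid qp) & T'(p,q)&=(pq\mid qb',c'p)\\
P(p,q)&=(pc',cq\mid c'p,qc) & U(p)&=(cp,pc'\mid c'c).
\end{align*}
In $P(p,q)$ we require $[p,c']$ and $[c,q]$ to be disjoint or nested. Let $\delta_m$ be the sum of all of these elements except $E(c')$ and the $T'(c,q)$, and let $\DDmod(m)$ be given by $\delta_m$.
\end{definition}

For an under-slide the omitted elements are zero, and so is $U(p)$.

\begin{introthm}\label{thm:slide}
The element $\delta_m$ satisfies~\eqref{eq:MC}, and $\DDmod(m)$ is homotopy equivalent to $\CFDDa(m)$. For the standard Heegaard diagram there is exactly one grading-preserving equivalence, and it is an isomorphism.
\end{introthm}

\subsection{Handlebodies and closed three-manifolds}

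Let $\PMC_0$ have points $1,\dots,4g$ and pairs $\{4i-3,4i-1\}$ and $\{4i-2,4i\}$. Let $(H,\phi)$ be the genus $g$ handlebody, bordered by $\phi\colon{-F(\PMC_0)}\to\partial H$ so that the curves given by the pairs $\{4i-3,4i-1\}$ bound disks. Let $I_0$ be the idempotent which occupies these $g$ pairs. The type $D$ structure $\Dmod(H,\phi)$ has one generator, with idempotent $I_0$. Its differential is $\xi_1+\dots+\xi_g$, where $\xi_i=I_0\xi_i$ has a single strand, from $4i-3$ to $4i-1$.

Any strongly based mapping class $\psi\colon{-F(\PMC_n)}\to-F(\PMC_0)$ is a product $\psi_1\circ\dots\circ\psi_n$ of arc-slides $\psi_i\colon{-F(\PMC_i)}\to-F(\PMC_{i-1})$; see~\cite{Ben10}. For any such factorization, put
\[
\Dmod(H,\phi\circ\psi)=\Mor\Bigl(\bigotimes_{i=0}^{n-1}\DDmod(\Id_{\PMC_i}),\ \DDmod(\psi_n)\otimes\dots\otimes\DDmod(\psi_1)\otimes\Dmod(H,\phi)\Bigr).
\]
Here tensor products are over $\Field$, and $\Mor$ is the complex of bimodule maps over $\bigotimes_{i<n}\Alg(\PMC_i)$. The result is a left $\Alg(\PMC_n)$-module.

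\begin{introthm}\label{thm:HB}
The modules $\Dmod(H,\phi\circ\psi)$ and $\CFDa(H,\phi\circ\psi)$ are homotopy equivalent.
\end{introthm}

When $\PMC_n=-\PMC_0$, we view this as a right $\Alg(\PMC_0)$-module.

\begin{introthm}\label{thm:HF}
Let $Y$ be a closed, oriented three-manifold, presented by a Heegaard splitting with gluing map $\psi\colon F(\PMC_0)\to-F(\PMC_0)$. Then $\CFa(Y)$ is homotopy equivalent to the complex of $\Alg(\PMC_0)$-bimodule maps
\[
\Mor\bigl(\DDmod(\Id_{\PMC_0}),\ \Dmod(H,\phi)\otimes\Dmod(H,\phi\circ\psi)\bigr).
\]
\end{introthm}

\subsection{Organization}

Section~\ref{sec:prelim} collects the facts we quote. Theorem~\ref{thm:Id} is proved in Section~\ref{sec:Id} and Theorem~\ref{thm:slide} in Section~\ref{sec:slide}. Section~\ref{sec:examples} writes out the genus-one case and matches Definition~\ref{def:DD} with the bimodule of~\cite{LOT14}. Theorems~\ref{thm:HB} and~\ref{thm:HF} are deduced in Section~\ref{sec:assemble}.

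\subsection{Further remarks}\label{sec:remarks}

The overall strategy is that of~\cite{LOT14}: restrict the possible terms by the index, count a few polygons, enlarge the diagram, and apply~\eqref{eq:MC}. The Heegaard diagrams, the index correction in Lemma~\ref{lem:deg}, the change of basis for over-slides, and several of the individual relations below also appear there.

That proof lists all elements of the correct index by solving for multiplicities near the slide, once for under-slides and again for over-slides. It then goes through the fourteen resulting types, with additional arguments for several exceptional chords and for degenerate slides. Three observations remove most of this work.
\begin{itemize}
\item Under Convention~\ref{conv}, one formula gives the index for both kinds of slide, and in the cases we need it allows at most three strands.
\item All chords between states of type $\tX$ are factors of one long chord, which joins two auxiliary points. So no exceptional chords arise.
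\item Most terms leaving a state of type $\tY$ need not be classified at all. They are obtained in one step, by dividing~\eqref{eq:MC} by $\sigma$.
\end{itemize}

A different proof of Theorem~\ref{thm:Id} is given in~\cite{LOT11}. The under-slide case of the original argument is surveyed in~\cite{LOTnotes}. Zhan~\cite{Zha16} takes the bimodules of~\cite{LOT14} as the starting point for a combinatorial proof of invariance, and Alishahi and Lipshitz~\cite{AL19} extend them to the bordered-sutured setting.

\section{Preliminaries}\label{sec:prelim}

\subsection{Strands}\label{sec:strands}

The following facts are immediate from the definitions and will be used without comment. Let $x$ and $y$ be basic generators. If a strand of $x$ starts at $p$, then so does a strand of every term of $dx$. Suppose that $xy\neq0$. Then $y$ is determined by $x$ and $xy$. On each side, a strand of $xy$ starts at $p$ exactly when a strand of $x$ does, or when a strand of $y$ does and no strand of $x$ ends at $p$. The symmetric statement holds for the ends of strands.

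Two strands on the same side \emph{abut} if one ends where the other starts. They are \emph{interleaved} if their intervals overlap in more than a point and neither contains the other. The Maslov component $\iota(x)$ of the grading is the number of crossings of $x$, minus the sum of the average multiplicities of $x$ at the starting points of its strands~\cite[Chapter~3]{LOT18}. Horizontal pairs contribute nothing. Computing the contribution of each strand and of each two strands gives
\begin{equation}\label{eq:iota}
-\iota(x)=\tfrac12\#\{\text{strands}\}+\tfrac12\#\{\text{abutments}\}+\#\{\text{interleavings}\}.
\end{equation}

A homomorphism of type \DD\ structures from $\delta$ to $\tilde\delta$ is an element $f$ with $df+\delta f+f\tilde\delta=0$. The non-idempotent basic generators span a nilpotent ideal, which contains the image of $d$. If it also contains $\delta$ and $\tilde\delta$, then any homotopy equivalence is congruent modulo this ideal to the sum $1$ of the states, and so is an isomorphism.

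\subsection{Holomorphic curves}\label{sec:curves}

The idempotent of a generator of a bordered Heegaard diagram consists of the pairs whose $\alpha$-arcs it does not occupy. In our diagrams a generator is determined by its idempotent, and we use the same letter for both. Every region meets the boundary. So the diagrams are provincially admissible, and a basic generator $x$ from $I$ to $J$ has at most one \emph{domain} $\Delta\in\pi_2(I,J)$ with the same boundary multiplicities. When $\Delta$ exists, set
\begin{equation}\label{eq:deg}
\deg(x)=-\iota(x)+e(\Delta)+n_I(\Delta)+n_J(\Delta),
\end{equation}
where $e$ is the Euler measure and $n_I$, $n_J$ are the point measures. We use two standard facts.

\emph{Index} (\cite[Chapter~10]{LOT18}, \cite[Section~6.5]{LOT15}). Every term of the differential has a domain and has degree $1$. The grading-preserving homomorphisms are those whose terms have domains and degree $0$. The degree is additive under products, and $d$ raises it by $1$.

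\emph{Polygons} (\cite[Section~9.5]{Ras03}, \cite[Chapter~6]{LOT18}). We take the almost complex structure close to a split one. Suppose a domain has multiplicities $0$ and $1$ and has no intersection points in its interior. Apart from trivial strips, the source of a holomorphic representative is the closure of the domain, cut along some arcs of the $\alpha$- and $\beta$-curves. Every boundary circle of the source has corners. These alternate between points of $I$ and points of $J$, and no point of either generator is used twice. If the source is a disk with acute corners, then it carries exactly one curve up to translation, by the Riemann mapping theorem. This curve contributes the product of the chords on its boundary.

\subsection{The pairing theorem}

We need the case of \cite[Corollary~7]{LOT11} in which one piece has connected boundary.

\begin{citethm}\label{thm:pairing}
Let $Y_1$ be a bordered three-manifold with boundary $-F(\PMC)$. If $Y_2$ has boundary $F(\PMC)$, then
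\[
\CFa(Y_1\cup Y_2)\simeq\Mor\bigl(\CFDDa(\Id_\PMC),\ \CFDa(Y_1)\otimes\CFDa(Y_2)\bigr).
\]
If $Y_2$ is strongly bordered and $F(\PMC)$ is one of its two boundary components, then
\[
\CFDa(Y_1\cup Y_2)\simeq\Mor\bigl(\CFDDa(\Id_\PMC),\ \CFDa(Y_1)\otimes\CFDDa(Y_2)\bigr).
\]
In both formulas $\Mor$ is the complex of $\Alg(\PMC)$-bimodule maps.
\end{citethm}

\section{The bimodule for the identity map}\label{sec:Id}

The standard diagram $\HD(\Id_\PMC)$ is built from the annulus $[0,1]\times S^1$. For each point $p$, remove a small disk around $(\frac12,p)$. Glue the boundaries of matched disks by the reflection which preserves left and right and exchanges top and bottom. The glued circles are the $\beta$-circles. The horizontal segments from the disks to the two boundary components form the $\alpha$-arcs. Each $\beta$-circle meets one left and one right $\alpha$-arc, so the generators correspond to the states.

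Call an interval between consecutive points of $W$ a \emph{gap}. Apart from the basepoint region, the diagram has one octagon for each gap. So a basic generator with a domain covers each gap equally often on the two sides. Each octagon has $e=-1$ and $n_I=\frac12$ for every $I$, so $\deg=-\iota$. By~\eqref{eq:iota}, the only elements of degree at most $1$ are the idempotents, of degree $0$, and the terms of the $K(p,q)$, of degree $1$.

\subsection{Two auxiliary points}\label{sec:enlarge}

Add points $s_0<s$ below all the others and points $t<t_0$ above all the others. Match $s$ with $t_0$ and $s_0$ with $t$. Ignoring the basepoint, this is a connected sum with a torus, so the result is a pointed matched circle. Its diagram is obtained from the old one by attaching two handles in the basepoint region.

The basic generators with a strand reaching $s_0$ or $t_0$ span a differential ideal. We discard them, and write $\delta^+$ for what remains of the differential of the enlarged diagram. It still satisfies~\eqref{eq:MC}. Put $W^+=W\cup\{s,t\}$.

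If no strand of $x$ starts or ends at $s$, then the domain of $x$ is disjoint from the $\beta$-circle of $s$. Every holomorphic representative has a trivial strip on that circle, and its position does not affect the count. Thus $\delta^+$ is \emph{local}: the coefficient of such an $x$ does not depend on which side $s$ is on, and likewise for $t$. For the same reason, deleting the terms which involve $s$ or $t$ and forgetting the new pairs recovers the differential of the original diagram.

\subsection{Splitting a chord}

Once a state $I$ is fixed, we write $[x]$ for the coefficient of $Ix$ in the differential. In a product $[x][y]$, the second coefficient is taken at the final state of $Ix$.

\begin{lemma}\label{lem:split}
Let $p<r<q$ lie in three different pairs, with $p$ on the left and $q$ on the right in $I$. Then
\begin{equation}\label{eq:split}
[K(p,q)]=
\begin{cases}
[K(r,q)]\,[K(p,r)]&\text{if $r$ is on the left,}\\
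[K(p,r)]\,[K(r,q)]&\text{if $r$ is on the right.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Suppose $r$ is on the left, and take the coefficient of $w=I\cdot(pr,rq\mid qp)$ in~\eqref{eq:MC}. This element occurs once in $dK(p,q)$, and in no other $dK$. If it is a product of two chords, then their right strands join to form $qp$. So the product is $K(r',q)K(p,r')$ for some $r'$, and this equals $w$ exactly when $r'=r$. If $r$ is on the right, use $(pq\mid qr,rp)$ instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Id}]
The octagons show that $[K(p,q)]=1$ in $\delta^+$ when $p$ and $q$ are consecutive. Splitting at the successor of $p$ gives $[K(p,t)]=1$ for all $p$, by downward induction. For $p<q<t$, locality lets us put $t$ on the right, and then $1=[K(p,t)]=[K(p,q)][K(q,t)]$. So every chord occurs. The equivalence is unique because the only basic generators of degree $0$ are idempotents.
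\end{proof}

\section{The bimodule for an arc-slide}\label{sec:slide}

We read off a degree formula and a few terms from the Heegaard diagram in Section~\ref{sec:diagram}, and list the relevant elements of degree $1$ in Section~\ref{sec:classify}. We find the terms leaving states of type $\tX$ in Section~\ref{sec:X}, and solve for the others in Section~\ref{sec:Y}.

\subsection{The Heegaard diagram}\label{sec:diagram}

The standard diagram $\HD(m)$ for the mapping cylinder is obtained from $\HD(\Id_{\PMC'})$ by sliding the left $\alpha$-arc of $B$ over the left $\alpha$-arc of $C$. The new arc runs from the disk at $b'$ to the top of the disk at $c'$. It emerges from the bottom of the disk at $c$ and ends on the left boundary at $b$. See Figure~\ref{fig:HD}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95,font=\small]
\draw[thick] (0,-.9)--(0,2.9) (6,-.9)--(6,2.9);
\draw[blue] (3,0) circle (.5);
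\draw[blue] (3,2) circle (.5);
\draw[red] (0,0)--(2.5,0) (3.5,0)--(6,0) (3.5,2)--(6,2);
\draw[red] (2.5,2) .. controls (1.3,2) and (3,1.2) .. (3,.5);
\node at (3,0) {$\beta_C$};
\node at (3,2) {$\beta_B$};
\fill (2.5,0) circle (1.5pt) node[below left] {$u_L$};
\fill (3.5,0) circle (1.5pt) node[below right] {$u_R$};
\fill (3,.5) circle (1.5pt) node[above right] {$u_Y$};
\node[left] at (0,0) {$c'$};
\node[right] at (6,0) {$c'$};
\node[right] at (6,2) {$b'$};
\node at (4.9,1) {$\sigma'$};
\begin{scope}[xshift=8.5cm]
\draw[thick] (0,-.9)--(0,2.9) (6,-.9)--(6,2.9);
\draw[blue] (3,2) circle (.5);
\draw[red] (0,2)--(2.5,2) (3.5,2)--(6,2);
\draw[red] (3,1.5) .. controls (3,0) and (2,0) .. (0,0);
\node at (3,2) {$\beta_C$};
\fill (2.5,2) circle (1.5pt) node[above left] {$u_L$};
\fill (3.5,2) circle (1.5pt) node[above right] {$u_R$};
\fill (3,1.5) circle (1.5pt) node[below right] {$u_Y$};
\node[left] at (0,2) {$c$};
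\node[right] at (6,2) {$c$};
\node[left] at (0,0) {$b$};
\node at (1.2,1) {$\sigma$};
\end{scope}
\end{tikzpicture}
\caption{\textbf{The diagram $\HD(m)$ near the two points of $C$.} The pictures are the same for under-slides and over-slides.}
\label{fig:HD}
\end{figure}

The circle $\beta_C$ now has three intersection points $u_L$, $u_R$ and $u_Y$. The generators correspond to the states. A generator contains $u_R$ if $C$ is only on the left, $u_L$ if $C$ is only on the right, and $u_Y$ if the state has type $\tY$.

We exclude the left interval $[b,c]$ and the right interval $[c',b']$ from the gaps. Each of these intervals lies on its own region, which we call $\sigma$ or $\sigma'$. Apart from these and the basepoint region, there is one region for each gap. Let $\Diag$ be the span of the basic generators between states which cover each gap equally often on the two sides. (This is the near-diagonal subalgebra of~\cite{LOT14}.)

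A basic generator with a domain lies in $\Diag$. Conversely, the multiplicities of a basic generator $x\in\Diag$ from $I$ to $J$ define a two-chain. The signed count of its corners agrees with that of $J-I$ along each $\alpha$-arc and each $\beta$-circle. The incidence graph of these curves is a forest, so the counts agree at each intersection point, and the two-chain is a domain for $x$. Hence $\deg$ is a grading on $\Diag$.

For such an $x$, let $\nu(p)$ be the number of left strands ending at $p$ minus the number starting at $p$. Define $\nu'(p)$ in the same way using right strands. The condition on gaps gives $\nu(p)+\nu'(p)=0$ for $p\in W\setminus C$, and
\begin{equation}\label{eq:balance}
\nu(b)+\nu(c)+\nu'(c)=0,\qquad \nu'(b')+\nu'(c')+\nu(c')=0.
\end{equation}

\begin{lemma}\label{lem:deg}
A basic generator $x\in\Diag$ from $I$ to $J$ has $\deg(x)=-\iota(x)+\mu_I+\mu_J$, where
\[
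4\mu_I=
\begin{cases}
-\nu'(b')&\text{if $C$ is only on the left in $I$,}\\
-\nu(b)&\text{if $C$ is only on the right in $I$,}\\
\nu(c)+\nu'(c')&\text{if $I$ has type $\tY$.}
\end{cases}
\]
\end{lemma}

\begin{proof}
We show that $\mu_I=\frac12e(\Delta)+n_I(\Delta)$. A gap region with $j$ sides on $\beta$-circles has $e=-j/2$, while $\sigma$ and $\sigma'$ have $e=\frac12-j/2$. So each $\beta$-side contributes $-\frac14$ to $\frac12e$. It contributes $+\frac14$ to $n_I$ if one of its endpoints is in $I$. The only $\beta$-edge with no endpoint in $I$ is the edge of $\beta_C$ opposite the point of $I$. Hence $4(\frac12e+n_I)$ is the sum of the multiplicities of $\sigma$ and $\sigma'$, minus the multiplicities on the two sides of that edge.

The edge opposite $u_R$ separates $\sigma$ from the region of the gap above $c'$. The edge opposite $u_L$ separates $\sigma'$ from the region of the gap below $c$. The edge opposite $u_Y$ separates the region above $c$ from the region below $c'$. These give the three stated values.
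\end{proof}

Enlarge $\PMC$ and $\PMC'$ as in Section~\ref{sec:enlarge}. The discussion there applies unchanged, and gives a local solution $\delta^+$ of~\eqref{eq:MC} of degree $1$. Let $v$ be the successor of $c'$ in $W^+$. It is adjacent to $b'$, so $v\neq a$. It may equal $c$.

\begin{lemma}\label{lem:polygons}
The differential $\delta^+$ contains every term of $\sigma$, $\sigma'$ and $S'(v)$. If $p<q$ are consecutive in $W^+$ and $p\ne c'$, then it contains every term of $K(p,q)$ which starts at a state of type $\tX$.
\end{lemma}

\begin{proof}
Every region other than the basepoint region and that of the gap $[p,c]$ below $c$ is an embedded polygon with acute corners. These polygons give all the stated terms, except $K(p,c)$ if $p\neq c'$, and $S'(c)$ if $p=c'$. In both cases the domain $\Delta$ of the missing term is the union of $\sigma$ and the region of $[p,c]$. Let $\gamma$ be the segment of $\alpha$-arc from $b$ to $u_Y$.

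If $p\neq c'$, then $\Delta$ is an embedded octagon, and $\gamma$ is the only curve in its interior. A cut reaching $u_Y$ would create corners there, which is impossible for generators of type $\tX$. A slit starting at $b$ changes the coefficient to $(pb,bc\mid cp)$. So $K(p,c)$ is represented only by the uncut octagon.

If $p=c'$, then $\Delta$ is an annulus, crossed by $\gamma$ and by the $\beta$-edge from $u_Y$ to $u_L$. One of its boundary circles consists of $[c',c]$ and the left $\alpha$-arc of $C$. Neither generator occupies this arc, so this circle has no corners, and the annulus must be cut across. Since $u_L$ cannot be a corner, the cut is along $\gamma$. Any further cut would create extra corners at $u_L$ or $u_Y$. The source is therefore a disk with four acute corners. Its left chords are $c'b$ and $bc$, and its right chord is $cb'$. Their product is $S'(c)$.
\end{proof}

The rest of the proof of Theorem~\ref{thm:slide} is algebra.

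\subsection{Elements of degree one}\label{sec:classify}

\emph{Rotation} reverses the order of the points, exchanges the two sides, and exchanges $b,c$ with $b',c'$. It takes $\Diag$ to the corresponding algebra for another slide satisfying Convention~\ref{conv}, and it preserves degrees by Lemma~\ref{lem:deg}. It exchanges $\LL$ with $\RR$ and $\LR$ with $\RL$. It also exchanges $\sigma,E,G,S,T$ with their primed versions.

\begin{lemma}\label{lem:classify}
Let $x\in\Diag$ be a non-idempotent basic generator from $I$ to $J$, with $\deg(x)\le1$.
\begin{enumerate}
\item If $I$ has type $\tX$, then $x$ is a term of some $K$, $\sigma$, $\sigma'$, $E$, $E'$, $G$ or $G'$.
\item If $I$ has type $\tY$ and a left strand of $x$ starts at $c'$, then $x$ is a term of $S(c')$ or of some $S'(q)$.
\end{enumerate}
In both cases $\deg(x)=1$.
\end{lemma}

\begin{proof}
Let $n$ be the number of strands and let $\mu=\mu_I+\mu_J$, so that $\deg(x)\geq n/2+\mu$. We start with three observations.

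First, every strand except $bc$ and $b'c'$ covers a gap, and these two cannot occur together. So if $n=1$, then $x$ is a term of $\sigma$ or $\sigma'$, which have degree $1$. If $n=2$, then $x$ has one strand on each side, and the two cover the same gaps.

Second, since $\nu(a)+\nu'(a)=0$, the number of sides occupied by $B$ changes by $\nu(b)+\nu'(b')$.

Third, suppose that $C$ is on the right in both $I$ and $J$. Then $\nu'(c)=-\nu'(c')$, so~\eqref{eq:balance} gives $\nu'(c')=\nu(b)+\nu(c)$. If both states have type $\tY$, then $\nu(b)=0$ and $\mu=\nu(c)$. If exactly one has type $\tY$, then this identity and its rotation give
\begin{equation}\label{eq:mixed}
\mu=
\begin{cases}
\frac12\nu(c)&\text{if the other state has $C$ on the right,}\\
\frac12\nu'(c')&\text{if the other state has $C$ on the left.}
\end{cases}
\end{equation}

(1) By rotation we may assume that $B$ is on the left in $I$, so that $\nu'(b')\geq0$.

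Suppose $J$ has type $\tY$. Then a strand starts at $b$. No strand starts in $C$ on the side where $C$ is absent from $I$, so $\mu\geq0$ by~\eqref{eq:mixed}. Hence $n\leq2$, and $x$ is a term of $\sigma$ or $E(q)$.

Suppose $J$ has type $\tX$. If $\nu(b)=\nu'(b')=0$, then $\mu=0$, so $n=2$ and $x$ is a term of $K(p,q)$. Otherwise $\nu(b)=-1$ and $\nu'(b')=1$. The strand starting at $b$ and the strand ending at $b'$ do not cover the same gaps, so $n\geq3$. Each of $\mu_I$ and $\mu_J$ is $-\frac14$ if $C$ is on the left and $+\frac14$ if not. Therefore $n=3$, no strands are interleaved, and $C$ is on the left in both states. By~\eqref{eq:balance}, $\nu(c)=1$ and $\nu(c')=-1$. So the right strand is $qb'$ for some $q$, and the left strands go from $\{b,c'\}$ to $\{c,q\}$. The strands $c'c$ and $bq$ would be interleaved, so $x$ is a term of $G(q)$.

(2) No left strand starts at $c$, so $\nu(c)\geq0$. Hence $\mu\geq0$, unless $C$ is only on the left in $J$. In that case $\nu(c')=-\nu(c)$ and $2\mu=\nu'(c')=\nu(c)-\nu'(b')$. This is negative only if it equals $-1$ and $\nu(c)=\nu(c')=0$. But then a left strand ends at $c'$, and the abutment there adds $\frac12$ to the degree. So $\deg(x)\geq n/2$ in all cases, and $n=2$.

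The candidates are $S'(q)$, $S(c')$, $(c'b\mid cb')$ and $(c'q\mid qc')$. The third would end with $B$ on both sides. In the fourth, a right strand ends in the occupied pair $C$, so $q=c$, and then $\mu=1$.
\end{proof}

\subsection{Terms leaving a state of type \texorpdfstring{$\tX$}{X}}\label{sec:X}

The chords $K$ preserve type $\tX$. The other elements in Lemma~\ref{lem:classify}(1) change the type as follows, up to rotation:
\begin{equation}\label{eq:types}
\sigma,\ E(c')\colon\LR\to\tY,\qquad E(q)\colon\LL\to\tY\quad(q\neq c'),\qquad G(q)\colon\LL\to\RL.
\end{equation}

\begin{lemma}\label{lem:relations}
Let $\delta\in\Diag$ be any solution of~\eqref{eq:MC} of degree $1$. Then~\eqref{eq:split} holds at every state $I$ of type $\tX$. So do the following relations and their rotations, where $p$ is on the left and $q$ is on the right in $I$:
\begin{align}
[K(c,q)]\,[\sigma]&=[E(q)] &&\text{at $\LL$, for $q>c$;}\label{eq:E}\\
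[K(c',q)]\,[\sigma]&=[G(q)]\,[\sigma'] &&\text{at $\LL$, for $q>c'$;}\label{eq:G}\\
[K(p,q)]\,[\sigma]&=[\sigma]\,[K(p,q)] &&\text{at $\LR$, for $p<q$ outside $B\cup C$;}\label{eq:commute}\\
[K(p,q)]&=[E(q)]\,[S(p)] &&\text{at $\LL$, for $p<c<q$ and $p\neq a$.}\label{eq:S}
\end{align}
\end{lemma}

\begin{proof}
Each relation is the coefficient of one element $w$ in $I(d\delta+\delta^2)=0$.

Every element in Lemma~\ref{lem:classify}(1) other than $K$ has a strand starting at $b$ or $b'$. The element $w$ used for Lemma~\ref{lem:split} has no such strand. So it arises only from terms $dK$ and $KK$, and the proof of~\eqref{eq:split} is unchanged.

For the next three relations, take $w=I\cdot K(p,q)\sigma=I\cdot(bc,pq\mid qp)$, with $p=c$, $p=c'$ and $p\notin C$ respectively. It ends at type $\tY$ and has a strand starting at $b$. By~\eqref{eq:types}, the terms with these two properties come from
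\[
dE,\quad \sigma y,\quad Ey,\quad K\sigma,\quad KE,\quad G\sigma',\quad GE'(c),
\]
where $y$ is arbitrary. In $Ey$, $KE$ and $GE'(c)$, the strand from $b$ goes past $c$, so these do not contribute. Exactly one product $K\sigma$ equals $w$. The only term of $dE(q)$ containing $bc$ is $(bc,cq\mid qc)$, which gives~\eqref{eq:E}. Next, $G(q)\sigma'=(bc,c'q\mid qc')$, which gives~\eqref{eq:G}. A product $\sigma y$ requires type $\LR$, and then it equals $w$ exactly for $y=K(p,q)$. This gives~\eqref{eq:commute}.

For~\eqref{eq:S}, take $w=I\cdot(pb,bq\mid qp)$. It ends at type $\tX$, and it occurs in $dK(p,q)$ and in no other $dK$ or $dG$. It has strands both starting and ending at $b$. So a factorization through a state of type $\tX$ would need a factor $G$ and a factor $G'$, which~\eqref{eq:types} rules out. In a factorization through type $\tY$, the right strand shows that the first factor is $E(q)$. The second is then $S(p)$.
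\end{proof}

\begin{proposition}\label{prop:X}
The differential $\delta^+$ contains every term of $K$, $\sigma$, $\sigma'$, $E$, $E'$, $G$ and $G'$ which starts at a state of type $\tX$, except perhaps terms of $E(c')$ and $E'(c)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:polygons}, relation~\eqref{eq:split} and induction on length,
\begin{equation}\label{eq:halves}
[K(s,q)]=1\ \text{ for }q\leq c',\qquad [K(p,t)]=1\ \text{ for }p>c',
\end{equation}
at all states of type $\tX$ where these chords are defined.

We next show that the long chord $K(s,t)$ always occurs. Put $s$ on the left and $t$ on the right, and fix the sides of all other pairs except $B$ and $C$. This leaves five states. Write $k_{\LL},k_{\LR},k_{\tY},k_{\RL},k_{\RR}$ for the coefficients of $K(s,t)$ at these states.

At any state of type $\RR$ with $s$ on the left and $v$ on the right, the rotations of~\eqref{eq:E} and~\eqref{eq:S} give
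\[
[E'(s)]=[K(s,c')][\sigma']=1,\qquad [K(s,v)]=[E'(s)][S'(v)]=1.
\]
If $v=t$, this says that $k_{\RR}=1$. If not, split $K(s,t)$ at $v$. The factor $K(s,v)$ is taken at a state of type $\RR$, because either $v\notin B\cup C$, or $v=c$ and this factor comes first. So again $k_{\RR}=1$.

Now split $K(s,t)$ at $c'$. By~\eqref{eq:halves} and locality, its coefficient equals that of $K(c',t)$ at the state with $C$ on the left, whichever side $C$ started on. Thus $k_{\RR}=k_{\RL}$ and $k_{\LR}=k_{\LL}$. Relation~\eqref{eq:commute} and its rotation give $k_{\LR}=k_{\tY}=k_{\RL}$. So all five coefficients are $1$.

Given $s<p<q<t$ and a state of type $\tX$ with $p$ on the left and $q$ on the right, use locality to put $s$ and $t$ on the right. The state is then the final state of a term of $K(s,p)$. Two applications of~\eqref{eq:split} give
\[
1=[K(s,t)]=[K(s,p)]\,[K(p,q)]\,[K(q,t)].
\]
If $p=s$ or $q=t$, omit the corresponding factor. So every $K(p,q)$ occurs. The remaining terms follow from~\eqref{eq:E}, \eqref{eq:G} and their rotations.
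\end{proof}

\subsection{Terms leaving a state of type \texorpdfstring{$\tY$}{Y}}\label{sec:Y}

Let $y$ be a basic generator starting at a state of type $\tY$. If a left strand of $y$ starts at $c'$, then $\sigma y=0$. Otherwise, $\sigma y$ is obtained from $y$ by extending the left strand at $c$, moving or horizontal, back to $b$. This creates no double crossing, because $\sigma$ has no crossings. Therefore:
\begin{equation}\label{eq:inj}
\parbox{.82\textwidth}{Multiplication by $\sigma$ is injective on the span of the basic generators which start at type $\tY$ and have no left strand starting at $c'$.}
\end{equation}

\begin{proposition}\label{prop:Y}
There is a local isomorphism of degree $0$ from $\delta^+$ to the sum in Definition~\ref{def:DD}, taken over $W^+$.
\end{proposition}

\begin{proof}
\textbf{Step 1: removing $E(c')$.} For an under-slide, put $\delta=\delta^+$. For an over-slide, consider $Q=(cc'\mid c'c)$. It goes from type $\tY$ to type $\tY$ and has degree $0$. We have
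\[
\sigma Q=E(c'),\qquad\sigma'Q=E'(c),\qquad Q^2=E(q)Q=E'(p)Q=0.
\]
Let $Q_0$ be the sum of those terms of $Q$ whose product with $\sigma$ occurs in $\delta^+$. Put $f=1+Q_0$ and $\delta=f\delta^+f+f\,df$. Since $f^2=1$, the element $\delta$ is a local solution of~\eqref{eq:MC} of degree $1$, and $f$ is an isomorphism from $\delta^+$ to $\delta$. For $I$ of type $\tX$ we have $I\delta=I\delta^+f$. So Proposition~\ref{prop:X} holds for $\delta$, and $\delta$ contains no term of $E(c')$.

\textbf{Step 2: terms with a left strand starting at $c'$.} By Lemma~\ref{lem:classify}(2), the only candidates starting at type $\tY$ are $S(c')$ and the $S'(q)$. They all occur, by locality and the cases
\[
1=[K(c',t)]=[E(t)][S(c')],\qquad 1=[K(s,q)]=[E'(s)][S'(q)]
\]
of~\eqref{eq:S} and its rotation. (The first is needed only when $c'<c$.)

\textbf{Step 3: dividing by $\sigma$.} Let $I$ have type $\LR$, so that $I\delta=I\sigma+\sum IK(p,q)$. Equation~\eqref{eq:MC} reads
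\[
I\sigma\delta=\sum I\,dK(p,q)+\sum IK(p,q)\,\delta.
\]
Every term of $I\sigma\delta$ has a strand starting at $b$, so we need only collect the terms of the two sums which have one. Here $p\notin C$, since $C$ is on the right. Also $p\neq a$, since otherwise $B$ leaves the left side from $a$.

In $dK(p,q)$, such a term comes from breaking the left strand at $b$. It is $\sigma S(p)$ if $q=c$, and $\sigma T(p,q)$ if $p<c<q$. In $K\delta$, the second factor must be $\sigma$, $E$ or $G$. By~\eqref{eq:types} and Step~1, the products which arise at $I$ are
\begin{align*}
K(p,q)\,\sigma&=\sigma K(p,q)\qquad(q\notin C),\\
K(p,c)\,E(q)&=K(p,c)\,G(q)=0,\\
K(p,c')\,G(q)&=\sigma T'(p,q),\\
K(p,c')\,E(q)&=
\begin{cases}
\sigma U(p)&\text{if $q=p$,}\\
\sigma P(p,q)&\text{if $[p,c']$ and $[c,q]$ are disjoint or nested,}\\
0&\text{otherwise.}
\end{cases}
\end{align*}
To check the zeros, note that $K(p,c)E(q)$ has a double crossing on the left, and that the factors of $K(p,c)G(q)$ do not fit together in $C$. The product $K(p,c')E(q)$ has a double crossing on the left exactly when $p<c<c'<q$, and on the right exactly when $c<p<q<c'$.

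Now cancel $\sigma$, using~\eqref{eq:inj}. The terms of $\delta$ which start at type $\tY$ and were not treated in Step~2 are exactly those of $S$, $T$, $K$, $T'$, $U$ and $P$ with $p\notin C$. This agrees with Definition~\ref{def:DD}. In particular, no term of $T'(c,q)$ occurs.

\textbf{Step 4: the term $E'(c)$.} This concerns only over-slides. Let $I$ have type $\RL$, with $t$ on the right, and take the coefficient of $I\cdot(ct\mid tb',b'c)$ in~\eqref{eq:MC}. As in the proof of~\eqref{eq:S}, the only differential containing this element is $dK(c,t)$, and no product through type $\tX$ contributes. Hence
\[
[K(c,t)]=[\sigma']\,[T'(c,t)]+[E'(c)]\,[S'(t)].
\]
We know that $[K(c,t)]=1$ and $[T'(c,t)]=0$, so $[E'(c)]=1$. By locality, the same holds with $t$ on the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slide}]
In Proposition~\ref{prop:Y}, delete the terms involving $s$ or $t$ and forget the auxiliary pairs. This shows that $\delta_m$ satisfies~\eqref{eq:MC}, and it gives an isomorphism $\CFDDa(\HD(m))\cong\DDmod(m)$ of degree $0$.

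For uniqueness, let $1+g$ be a grading-preserving self-equivalence of $\DDmod(m)$, where $g$ has no idempotent terms (see Section~\ref{sec:strands}). By Lemma~\ref{lem:classify}, each term of $g$ starts at type $\tY$ and has no left strand starting at $c'$. Multiply $dg+\delta_mg+g\delta_m=0$ on the left by the states of type $\LR$. The result is $\sigma g=0$, so $g=0$ by~\eqref{eq:inj}.
\end{proof}

\section{The genus-one case and the original description}\label{sec:examples}

In genus one, the under-slide with $c'<b<c<a$ has
\[
\delta_m=\sigma+\sigma'+K(c,a)+K(c',a)+S(c')+S'(c),
\]
and the over-slide with $b<c<a<c'$ has
\[
\delta_m=\sigma+\sigma'+K(c,a)+K(a,c')+E'(c).
\]
Up to mirror image, these are among the bimodules listed in~\cite[Section~5]{LOT14}.

In general, the families in Definition~\ref{def:DD} are the near-chords of~\cite[Sections~4.4 and~4.5]{LOT14}. The families $K$, $\sigma$ and $E$ have types 1, 2 and 3 there. The families $S$ and $T$ have type 4, and $P$, $G$ and $U$ have types 5, 6 and 7. For an over-slide, keeping $E'(c)$ and omitting $E(c')$ is one of the ``basic choices'' of that paper. The changes of basis $1+Q_0$ produce the others.

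The bimodule is also introduced axiomatically in~\cite[Section~1.3]{LOT14}, as a \emph{stable arc-slide bimodule}. Such a bimodule has one generator for each state, has coefficients in $\Diag$, and is graded by a set on which the central element $\lambda$ acts freely. It must contain the \emph{short near-chords}: these are $\sigma$, $\sigma'$, the elements $S$ and $S'$ covering a single gap, and the $K(p,q)$ with $p$ and $q$ adjacent on both sides. Finally, it must extend over connected sums at either end of $\PMC$. Our $\DDmod(m)$ has all of these properties. The grading comes from $\HD(m)$, where periodic domains are determined by their boundaries, and the other properties are visible in Definition~\ref{def:DD}. So whenever the axioms single out a bimodule, it is $\DDmod(m)$.

\begin{remark}
We neither use nor reprove the uniqueness statement which accompanies those axioms. As printed, it needs one more short near-chord in a degenerate case. This does not affect the explicit bimodules or the algorithm.

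To see this, suppose that $b,c,a,c',v$ are consecutive points of $\PMC$. Define the weight of a basic generator of $\Diag$ from $I$ to $J$ to be its multiplicity just below $b$, plus $1$ if $I$ has type $\LL$, minus $1$ if $J$ has type $\LL$. The weight is additive and is preserved by $d$. It is non-negative, since reaching $\LL$ from another type requires a left strand entering $[b,c']$ from below. So the weight zero part of $\delta_m$ satisfies~\eqref{eq:MC}. It contains all short near-chords and is compatible with connected sums, so it satisfies the axioms. However, it omits the terms of $K(c',v)$ starting at type $\LL$. These terms occur in no $dx$ and have no non-trivial factorization in $\Diag$, so their coefficients are invariant under isomorphism. Hence this bimodule is not homotopy equivalent to $\DDmod(m)$. In our proof it is excluded by the two-region octagon of Lemma~\ref{lem:polygons}.
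\end{remark}

\section{Gluing the pieces to compute \texorpdfstring{$\HFa$}{HF-hat}}\label{sec:assemble}

\begin{lemma}\label{lem:HB}
The modules $\CFDa(H,\phi)$ and $\Dmod(H,\phi)$ are homotopy equivalent.
\end{lemma}

\begin{proof}
Use the genus $g$ diagram in which $\beta_i$ meets the $\alpha$-arc of $\{4i-2,4i\}$ once and misses all other $\alpha$-arcs. It has one generator, with idempotent $I_0$. Away from the basepoint it has regions $\Delta_1,\dots,\Delta_g$. The region $\Delta_i$ has one $\beta$-side, and two boundary sides which together cover $[4i-3,4i-1]$. Thus $e(\Delta_i)=-\frac12$ and $n_{I_0}(\Delta_i)=\frac12$.

A basic generator which starts at $I_0$ and has a domain consists of the strands from $4i-3$ to $4i-1$, for $i$ in some subset of $\{1,\dots,g\}$. By~\eqref{eq:iota} and~\eqref{eq:deg}, its degree is the size of that subset. So only the $\xi_i$ can occur. The two sides of $\Delta_i$ along the occupied $\alpha$-arc cannot be glued in the source, since that would leave a boundary circle without corners. The source is therefore a disk with two acute corners, and it contributes $\xi_i$.
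\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HB}]
Attach the mapping cylinders of $\psi_1,\dots,\psi_n$ to $(H,\phi)$ one at a time, and apply the second part of Theorem~\ref{thm:pairing} at each step. The functors $\Mor$ and $\otimes$ preserve homotopy equivalences. So Theorems~\ref{thm:Id} and~\ref{thm:slide} and Lemma~\ref{lem:HB} let us replace each invariant by its explicit model. All the modules are finite-dimensional, so there are natural isomorphisms
\[
\Mor\bigl(M_1,\,N_1\otimes\Mor(M_2,N_2)\bigr)\cong\Mor(M_1\otimes M_2,\,N_1\otimes N_2).
\]
These identify the iterated morphism complex with $\Dmod(H,\phi\circ\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HF}]
Apply the first part of Theorem~\ref{thm:pairing} to $(H,\phi)$ and $(H,\phi\circ\psi)$, and substitute the models from Theorems~\ref{thm:Id} and~\ref{thm:HB}.
\end{proof}

\end{document}
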